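\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\congest}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\local}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\test}{\textsc{Test}\xspace}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1:}}

\title{On Nash-Williams Forest Decomposition and Edmonds Branchings\\ with Small Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

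\begin{document}
\maketitle

\begin{abstract}
We study how to partition the edges of an $n$-vertex multigraph of arboricity $a$ into few forests in the \congest model, where messages have $O(\log n)$ bits.

Barenboim and Elkin [PODC '08] obtained $(2+\eps)a$ forests in this model. Ghaffari and Su [SODA '17] and Harris, Su and Vu [PODC '21] came closer to $a$, but they work in the \local model, where messages are unbounded. The latter reach $a+3$ forests in a number of rounds that is polynomial in the maximum degree.

We show that small messages suffice, and that an extra forest is needed only when $a$ equals the pseudo-arboricity $a^*$. We give the following randomized \congest algorithms, none of which depends on the maximum degree:
\begin{itemize}
\item A $\poly(a,\log n)$-round algorithm for $\max\{a,a^*+1\}$ forests. This is at most $a+1$, and it is the exact Nash-Williams optimum whenever $a>a^*$.
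\item A $\poly(\log n,1/\eps)$-round algorithm for $\lceil(1+\eps)a\rceil$ forests, for every $\eps\in(0,1)$.
\item A $\poly(a,\Delta^+,\log n)$-round algorithm that partitions a digraph of maximum outdegree $\Delta^+$ into $\max\{a,\Delta^++1\}$ branchings. This is a distributed form of Edmonds' branching theorem.
\end{itemize}
Removing the $+1$ from the first or the third bound forces $\Omega(n)$ rounds, even in the \local model.

The algorithms do not use augmenting sequences on the forests or network decomposition. They run Lov\'asz's proof of Edmonds' theorem at all vertices at once. We keep every tight cut small, and we check the cuts by random linear network coding.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a loopless multigraph with $n$ vertices, $m\ge1$ edges and maximum degree $\Delta$. A partition of $E$ into $K$ forests is a \emph{$K$-forest decomposition}, or $K$-FD. The least feasible $K$ is the \emph{arboricity} $a$. The \emph{pseudo-arboricity} $a^*$ is the least $k$ such that $G$ can be oriented with all outdegrees at most $k$. The theorems of Nash-Williams \cite{NW64} and Hakimi \cite{Hak65} express both parameters as densities:
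\[
a=\max_{|X|\ge2}\Bigl\lceil\frac{|E(X)|}{|X|-1}\Bigr\rceil,\qquad
a^*=\max_{|X|\ge1}\Bigl\lceil\frac{|E(X)|}{|X|}\Bigr\rceil,
\]
where $E(X)$ is the set of edges induced by $X\subseteq V$. Thus $a^*\le a\le 2a^*$. In simple graphs $a\le a^*+1$ \cite{PQ82}.

A centralized algorithm can find an $a$-FD in polynomial time \cite{GW92}. We ask what the vertices of $G$ can find by communicating over the edges in synchronous rounds. In the \local model messages may have any size, so a vertex can collect a whole neighborhood and solve the problem there by brute force. In the \congest model an edge carries only $O(\log n)$ bits per round, and this is no longer possible.

Barenboim and Elkin \cite{BE10} gave a \congest algorithm for $(2+\eps)a$-FD in $O(\log n/\eps)$ rounds, which has since become a standard tool. They asked for an efficient distributed algorithm with fewer than $2a$ forests \cite[Open Problem 11.10]{BE13}. In the \local model, Ghaffari and Su \cite{GS17} obtained $a+O(\sqrt{a\log n})$ forests in simple graphs. Harris, Su and Vu \cite{HSV21} then treated multigraphs. They obtained $a+3$ forests in $\poly(\Delta,\log n)$ rounds, and $(1+\eps)a$ forests in $\poly(\log n)/\eps$ rounds when $\eps a=\Omega(\log\Delta/\log\log\Delta)$. Their multigraph algorithms gather entire clusters of a network decomposition at single vertices.

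In the \congest model, Su and Vu \cite{SV20} found near-optimal \emph{orientations}. An orientation does not control cycles, however. For simple graphs there is a sequential procedure that turns an orientation of outdegree $k$ into $k+1$ forests \cite{BF20}. For multigraphs no such conversion can exist, since $a$ may be as large as $2a^*$. As far as we know, the factor $2$ has remained the best worst-case guarantee for forest decomposition of multigraphs in \congest.

We remove this factor. We also find that the $+1$ attaches to $a^*$ and not to $a$: a fast algorithm can use $\max\{a,a^*+1\}$ forests. So once the vertices have one spare unit of outdegree, the Nash-Williams bound can be met exactly.

\paragraph{Branchings} A \emph{branching} is a directed forest in which every vertex has outdegree at most one. By Edmonds' theorem \cite{Edm73} (see also \cite{Fra79}), a digraph with maximum outdegree $\Delta^+$ and underlying arboricity $a$ splits into $\max\{a,\Delta^+\}$ branchings. Our algorithm achieves $\max\{a,\Delta^++1\}$ without changing the given orientation. We know of no earlier result of this kind even in the \local model. The situation resembles edge coloring, where Vizing's bound $\Delta+1$ was first reached in the \local model \cite{Ber22} and only recently in \congest \cite{BNN26}.

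\subsection{Summary of Results}

All algorithms are randomized and succeed \emph{with high probability} (w.h.p.), meaning with probability $1-n^{-c}$ for any desired constant $c$.

\begin{theorem}\label{thm:main}
Let $K\ge\max\{a,a^*+1\}$ be an integer. There is a \congest algorithm that computes a $K$-FD of $G$ in $\poly(K,\log n)$ rounds w.h.p. The trees are rooted and have depth $\poly(K,\log n)$. Every vertex learns its parent and its depth in each forest.
\end{theorem}

\begin{theorem}\label{thm:eps}
For every $\eps\in(0,1)$, there is a \congest algorithm that computes a $\lceil(1+\eps)a\rceil$-FD of $G$ in $\poly(\log n,1/\eps)$ rounds w.h.p.
\end{theorem}

\begin{theorem}\label{thm:branch}
Suppose that $G$ is given with an orientation of maximum outdegree $\Delta^+$, and let $K\ge\max\{a,\Delta^++1\}$ be an integer. There is a \congest algorithm that partitions the arcs into $K$ branchings in $\poly(K,\log n)$ rounds w.h.p.
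\end{theorem}

Table~\ref{tab} compares these bounds with earlier ones.

\begin{table}[H]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Forests & Model & Multigraph? & Rounds & Source\\
\hline\hline
$(2+\eps)a$ & \congest & Yes & $O(\log n/\eps)$ & \cite{BE10}\\ \hline
$(1+\eps)a$, $\eps a=\Omega(\sqrt{a\log n})$ & \local & No & $O(\log^3n/\eps^4)$ & \cite{GS17}\\ \hline
$(1+\eps)a$, $\eps a=\Omega(\frac{\log\Delta}{\log\log\Delta})$ & \local & Yes & $\poly(\log n)/\eps$ & \cite{HSV21}\\ \hline
$a+3$ & \local & Yes & $O(\Delta^2a\log^4n\log\Delta)$ & \cite{HSV21}\\ \hline\hline
$\lceil(1+\eps)a\rceil$, any $\eps$ & \congest & Yes & $\poly(\log n,1/\eps)$ & Theorem~\ref{thm:eps}\\ \hline
$\max\{a,a^*+1\}$ & \congest & Yes & $\poly(a,\log n)$ & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Distributed algorithms for forest decomposition}\label{tab}
\end{table}

Section~\ref{sec:lower} shows that the $+1$ cannot be removed from Theorem~\ref{thm:main} or Theorem~\ref{thm:branch}, for any $K\ge2$. Polynomial dependence on $K$ and on $1/\eps$ is also necessary: a $(1+\eps)a$-FD with $\eps a\ge1$ requires $\Omega(\min\{n,1/\eps\})$ rounds \cite{HSV21}. Section~\ref{sec:together} derives consequences for star-forests and for parallel algorithms.

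\paragraph{Note on limitations} Our polynomials are large. The proof of Theorem~\ref{thm:main} gives $O((K+\log n)^{84})$ rounds, and we have not tried to lower the exponent. The algorithms of \cite{HSV21} are much faster in the \local model when many extra forests are allowed. We do not obtain deterministic or list-coloring versions.

\subsection{Technical Summary: Growing Forests from Their Roots}

Orient $G$ with outdegree at most $K$. Add a root $r$, and turn each unused unit of outdegree into an arc to $r$, which we call a \emph{stub}. If $a\le K$, then at least $K$ arcs leave every nonempty set of vertices. Lov\'asz's proof \cite{Lov76} of Edmonds' theorem grows a tree from $r$, one arc at a time, so that every set keeps $K-1$ unused leaving arcs. It then removes the tree and repeats. A tree grown in this way has no cycles, so we never have to search for one. But the process is sequential, and the \emph{tight} sets that constrain it may span the whole graph.

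\paragraph{Keeping Tight Sets Small} A set that contains $K$ stubs cannot be tight. We therefore let a vertex use a stub in only two cases: if it is sampled with a small probability, or if it can reach few vertices. The sampled vertices start a new tree close to every vertex. The others keep their stubs, so minimal tight sets have size $\poly(K,\log n)$ throughout. An arc can then be delayed only while a small set is being filled in.

\paragraph{Checking Arcs Algebraically} Many vertices propose arcs at once, and each must check that it keeps enough disjoint paths to $r$. These paths are short, but the searches for them could congest an edge. Instead we use random linear network coding \cite{HMK06}, which Cheung, Lau and Leung \cite{CLL13} applied to compute connectivities. A version with truncated power series answers all the queries simultaneously.

\paragraph{Loose Orientations} When $K=a^*+1$, we cannot afford a stub at every vertex, because an orientation of outdegree $a^*$ is a global object. We show that the vertices without stubs can be made to behave like a sparse random set. We start from a fractional orientation and round it by random walks on its difference from an integral one. This is in the spirit of the matching algorithm of Goel, Kapralov and Khanna \cite{GKK13}.

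\subsection{Preliminaries}

Vertices have distinct $O(\log n)$-bit IDs and know $n$ and $K$ (in Theorem~\ref{thm:eps}, they know $n$, $a$ and $\eps$). We assume $a\le K\le\poly(n)$, so that a color fits in a message. Each of several parallel edges is a separate link. In Theorems~\ref{thm:main} and~\ref{thm:branch} this convention affects the running time only by a factor $K$.

We fix a sufficiently large constant $C$ and set
\[
\Lambda=\lceil C(K+\ln n)\rceil .
\]
An event of probability at most $(n\Lambda)^{O(1)}e^{-\Lambda}$ then fails to occur w.h.p.

A vertex set $X$ of a digraph is \emph{out-connected}, with \emph{source} $v\in X$, if every vertex of $X$ can be reached from $v$ by a directed path inside $X$. Such a set has an out-connected subset with the same source of every smaller positive size.

\begin{observation}\label{obs:count}
If all outdegrees are at most $d$, there are at most $(ed)^t$ out-connected sets of size $t$ with a given source.
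\end{observation}
\begin{proof}
A breadth-first search of the set examines at most $dt$ arcs. The set is determined by which $t-1$ of them discover a new vertex.
\end{proof}

We use the following form of Chernoff's bound twice.

\begin{observation}\label{obs:chernoff}
Suppose that each of $N$ steps succeeds with probability at least $\pi$, conditional on the past. If $N\pi\ge4\mu$, then the probability of fewer than $\mu$ successes is at most $e^{-\mu}$.
\end{observation}

\section{Algorithm for Loose Orientation}\label{sec:orient}

Given an orientation, call a vertex \emph{full} if its outdegree is $K$. The orientation is \emph{loose} if all outdegrees are at most $K$ and every out-connected set of full vertices has size less than $\Lambda$. In this section we prove:

\begin{theorem}\label{thm:loose}
If $K\ge a^*+1$, a loose orientation can be computed in $\poly(\Lambda)$ rounds w.h.p.
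\end{theorem}

Put $k=K-1\ge a^*$ and $\xi=\Lambda^{-3}$. A \emph{fractional orientation} gives the endpoints of each edge $e=uv$ nonnegative \emph{shares} with $x(u,e)+x(v,e)=1$. We write $\load(v)=\sum_{e\ni v}x(v,e)$.

\begin{lemma}\label{lem:frac}
In $\poly(\Lambda)$ rounds we can compute a fractional orientation, a \emph{major} endpoint of each edge, and a partition of $V$ into \emph{narrow} and \emph{wide} vertices, such that:
\begin{itemize}
\item[(F1)] The major endpoint has a positive share, and each vertex is major for at most $2k$ edges.
\item[(F2)] A narrow vertex has load at most $k+2K\xi$, and has a positive share of at most $4K$ edges.
\item[(F3)] A wide vertex has load at most $k-\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
We first obtain loads at most $k+\xi$ by multiplicative weights, as in \cite{BGM14,SV20}. Let $\eta=\xi/(6k)$ and $T=\lceil\Lambda/\eta^2\rceil$. In each of $T$ rounds, every vertex picks the $k$ incident edges that have been picked least often so far, or all its edges if it has fewer than $k$.

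Let $c_e$ count the picks of $e$ by either endpoint. Put $w_e=(1-\eta)^{c_e}$ and $W=\sum_ew_e$. Suppose that $e$ is picked $t_e\in\{0,1,2\}$ times in the current round. Since $G$ has an orientation of outdegree at most $k$, and each vertex picks its heaviest edges, we have $\sum_ew_et_e\ge W$. Also $(1-\eta)^{t_e}\le1-\eta(1-\eta)t_e$. So each round multiplies $W$ by at most $1-\eta(1-\eta)$, and at the end
\[
(1-\eta)^{c_e}\le m\,e^{-T\eta(1-\eta)}\qquad\text{for every edge }e.
\]
Using $\ln\frac1{1-\eta}\le\frac{\eta}{1-\eta}$ and $\ln m\le\Lambda\le T\eta^2$, we get $c_e\ge(1-3\eta)T$. Let $x(v,e)$ be the fraction of the picks of $e$ that were made by $v$. Then $\load(v)\le k/(1-3\eta)\le k+\xi$.

For each edge, declare an endpoint with share at least $1/2$ to be major and the other to be minor. A vertex is major for at most $\lfloor2(k+\xi)\rfloor=2k$ edges. Now, on every edge, move an amount $\xi$ of share from the minor endpoint to the major one, or the whole minor share if it is smaller than $\xi$.

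Let $t_v$ be the number of edges on which $v$ is minor and still has a positive share. Vertex $v$ has gained at most $2k\xi$ and lost at least $t_v\xi$. Its load is now at most $k+(2K-t_v)\xi$. Call $v$ wide if $t_v>2K$ and narrow otherwise. Properties (F1)--(F3) follow.
\end{proof}

We next round $x$. The algorithm maintains an integral orientation $D$ with outdegrees $\deg^+(v)\le2k$, and a set of \emph{lucky} vertices. A vertex is \emph{open} if $\deg^+(v)<k$. It is \emph{overloaded} if $\deg^+(v)>k$ and it is not lucky.

If edge $e$ is oriented from $u$ to $v$, give it the flow value $f(e)=x(v,e)$. The total flows out of and into a vertex satisfy
\begin{equation}\label{eq:flow}
f^{\rm out}(v)-f^{\rm in}(v)=\deg^+(v)-\load(v).
\end{equation}
For a vertex $v$ that is not open, define
\[
\sigma(v)=\begin{cases}3K\xi&\text{if $v$ is narrow and $\deg^+(v)=k$,}\\0&\text{otherwise,}\end{cases}
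\qquad\qquad \phi(v)=f^{\rm out}(v)+\sigma(v)\le2K.
\]
By \eqref{eq:flow}, (F2) and (F3), such a vertex satisfies
\begin{equation}\label{eq:gap}
\phi(v)-f^{\rm in}(v)\ge\xi,\qquad\text{and}\qquad \phi(v)-f^{\rm in}(v)\ge\tfrac12\ \text{ if $v$ is overloaded.}
\end{equation}

A \emph{walk} stops when it reaches an open vertex. At any other vertex $v$, it stops with probability $\sigma(v)/\phi(v)$, and it follows the out-arc $e$ with probability $f(e)/\phi(v)$. Algorithm~\ref{alg:round} uses the parameters
\[
h=2K\Lambda/\xi,\qquad p=\frac1{16K(h+1)},\qquad N=8\Lambda/p.
\]

\begin{algorithm}[H]
\caption{\textsc{Loose\_Orientation}$(G,K)$}\label{alg:round}
\begin{algorithmic}[1]\small
\State Apply Lemma~\ref{lem:frac}, and orient each edge away from its major endpoint. No vertex is lucky.
\For{$N$ iterations}
\State Each overloaded vertex starts a walk independently with probability $p$.
\State Run the walks in parallel for up to $h$ moves. The first walk to visit a vertex claims it, with ties broken by ID. A walk dies if it visits a vertex claimed by another walk.
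\For{\textbf{each} walk that stops without dying, say at $w$}
\State Trace back from $w$ to the start, along the arcs by which the walk first entered each vertex.
\State Reverse this path. If $w$ was not open, declare $w$ lucky.
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Each vertex forwards only one walk, so an iteration takes $O(h)$ rounds. The reversed paths are simple and vertex-disjoint. Each reversal lowers the outdegree of an overloaded vertex by one and raises that of $w$ by one. A lucky vertex is narrow and has outdegree $k+1=K$ from then on. No new overloaded vertex is created.

For the analysis, we continue every walk until it stops, ignoring the claims and the limit $h$. Given the state at the start of an iteration, these extended walks are independent.

\begin{lemma}\label{lem:walk}
In each iteration, the extended walks have the following properties.
\begin{itemize}
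\item[(a)] A given walk stops within $h$ moves with probability at least $3/4$.
\item[(b)] The expected total number of visits to any vertex is at most $4pK$.
\item[(c)] The expected number of walks that stop at a given non-open vertex is at most $6pK\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be the transition matrix restricted to the non-open vertices. Let $b$ be the indicator of the overloaded vertices, and regard $b$ and $\phi$ as row vectors. We have $(\phi P)(v)\le f^{\rm in}(v)$. So \eqref{eq:gap} gives
\[
\phi P\le\Bigl(1-\frac{\xi}{2K}\Bigr)\phi\qquad\text{and}\qquad b\le2(\phi-\phi P)\le 2\phi .
\]
A walk is still at a non-open vertex after $h$ moves with probability at most
\[
2\sum_v(\phi P^h)(v)\le4Kn\,e^{-\Lambda}\le1/4.
\]
This proves (a).

By telescoping, $\sum_{t\ge0}bP^t\le2\phi$. So a non-open vertex $v$ receives at most $2p\phi(v)\le4pK$ visits in expectation, and at most $2p\sigma(v)\le6pK\xi$ walks stop there in expectation. Likewise, an arc $e$ is traversed at most $2pf(e)$ times in expectation. So an open vertex $v$ receives at most $2pf^{\rm in}(v)\le2p\load(v)\le2pK$ visits in expectation. This proves (b) and (c).
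\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loose}]
Suppose that an overloaded vertex starts a walk. With probability at least $3/4$, the walk stops after visiting at most $h+1$ vertices. By Lemma~\ref{lem:walk}(b) and independence, another walk visits one of these vertices with probability at most $4pK(h+1)=1/4$. Hence each overloaded vertex loses an out-arc with probability at least $p/2$ per iteration. It has to lose at most $k\le\Lambda$ arcs. By Observation~\ref{obs:chernoff}, w.h.p.\ no vertex is overloaded at the end. Then all outdegrees are at most $K$, and the full vertices are exactly the lucky ones.

Fix a set $Y$ of $\Lambda$ vertices. Vertices that become lucky in the same iteration are the stopping points of distinct independent walks. So by Lemma~\ref{lem:walk}(c), any $t$ given vertices all become lucky in a given iteration with probability at most $(6pK\xi)^t$, conditional on the past. Summing over the ways to assign an iteration to each vertex of $Y$, we get
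\[
\Pr(\text{all of $Y$ is lucky})\le(6NpK\xi)^\Lambda=(48K/\Lambda^2)^\Lambda .
\]

The tail of every arc of $D$ has a positive share of that edge. This holds initially by (F1), and it is preserved because walks use only arcs with $f(e)>0$. Consider the fixed digraph on the narrow vertices with an arc $u\to v$ whenever $u$ has a positive share of an edge $uv$. Its outdegrees are at most $4K$, and every out-connected set of lucky vertices in $D$ is out-connected in it. By Observation~\ref{obs:count}, the probability that there is such a set of size $\Lambda$ is at most
\[
n\,(4eK)^\Lambda(48K/\Lambda^2)^\Lambda\le n\,e^{-\Lambda},
\]
since $K\le\Lambda/C$.
\end{proof}

\section{Testing Connectivity to the Root}\label{sec:test}

Let $D$ be an orientation of $G$ with outdegrees at most $K$. Form $\hat D$ by adding a root $r\notin V$ and $K-\deg^+(v)$ parallel arcs from each vertex $v$ to $r$. These new arcs are the \emph{stubs}. They are only bookkeeping, and no messages are sent on them.

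For a set $H$ of arcs of $\hat D$ and a nonempty set $X\subseteq V$, let $d_H(X)$ be the number of arcs of $H$ with tail in $X$ and head outside $X$. This function is submodular. Put
\[
\lambda_H(v)=\min\{d_H(X): v\in X\subseteq V\}.
\]
By Menger's theorem, $\lambda_H(v)$ is the maximum number of arc-disjoint paths from $v$ to $r$ in $H$. If $a\le K$, then for every nonempty $X\subseteq V$,
\begin{equation}\label{eq:cut}
d_{\hat D}(X)=K|X|-|E(X)|\ge K .
\end{equation}

\begin{lemma}\label{lem:test}
Suppose that each vertex knows its out-arcs in $H$, and let $0\le\ell\le K$ and $B\ge1$ be integers. There is a $\poly(B,K)$-round \congest procedure $\test(H,\ell,B)$ in which every vertex $v$ accepts or rejects, such that:
\begin{itemize}
\item[(T1)] If $\lambda_H(v)<\ell$, then $v$ always rejects.
\item[(T2)] If $H$ contains $\ell$ arc-disjoint paths from $v$ to $r$ with at most $B$ arcs in total, then $v$ accepts with probability at least $1/2$.
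\end{itemize}
\end{lemma}

\begin{proof}
If $\ell=0$, all vertices accept. Otherwise let $\mathbb F$ be the smallest prime field with at least $2(B+2K)$ elements. All random choices below are uniform and independent.

We assign to each arc $e\in H$ a vector $y_e\in\mathbb F[[z]]^\ell$ of formal power series. If $e$ is a stub, then $y_e$ is a random constant vector in $\mathbb F^\ell$. If $e$ has head $w\in V$, then
\begin{equation}\label{eq:code}
y_e=z\sum_{e'}\beta_{e,e'}\,y_{e'},
\end{equation}
where $e'$ ranges over the arcs of $H$ leaving $w$, and $w$ chooses the $\beta_{e,e'}\in\mathbb F$ at random. These equations determine the coefficient of $z^t$ in $y_e$ from the coefficients of $z^{t-1}$ in the $y_{e'}$. So in $B$ iterations, each sending $\ell$ field elements over an edge, every vertex learns $y_e$ modulo $z^{B+1}$ for all its out-arcs $e$.

Vertex $v$ forms the $\ell\times\ell$ matrix $Y$ whose $i$th column is $\sum_e\alpha_{i,e}y_e$. Here $e$ ranges over its out-arcs in $H$, and the $\alpha_{i,e}\in\mathbb F$ are random. It accepts if $\det Y\not\equiv0\pmod{z^{B+1}}$.

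Suppose that $v\in X$ and $d_H(X)<\ell$. Expand \eqref{eq:code} repeatedly on the arcs that stay inside $X$. Each expansion brings a factor $z$, so the process converges in $\mathbb F[[z]]$. It writes every $y_e$ with tail in $X$ as an $\mathbb F[[z]]$-linear combination of the vectors on the arcs leaving $X$. There are fewer than $\ell$ of these vectors, so $\det Y=0$. This proves (T1).

Now suppose that there are paths $P_1,\dots,P_\ell$ as in (T2), where $P_i$ has $b_i$ arcs other than its stub. Put $b=\sum_ib_i\le B$. The coefficient of $z^b$ in $\det Y$ is a polynomial of degree at most $b+2\ell$ in the random choices. Consider the following assignment. Give the stub of $P_i$ the $i$th unit vector. Set $\beta_{e,e'}=1$ when $e,e'$ are consecutive on some $P_i$, and set $\alpha_{i,e}=1$ when $e$ is the first arc of $P_i$. Set everything else to zero. Then $Y=\operatorname{diag}(z^{b_1},\dots,z^{b_\ell})$, so the polynomial is not identically zero. The Schwartz--Zippel lemma gives (T2).
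\end{proof}

\section{Forest Decomposition via Parallel Growth}\label{sec:grow}

This section proves the following result, from which all our upper bounds follow.

\begin{theorem}\label{thm:grow}
Let $D$ be a loose orientation of a multigraph with $a\le K$. W.h.p., Algorithm~\ref{alg:grow} partitions $D$ into $K$ branchings of depth $\poly(\Lambda)$, in $\poly(\Lambda)$ rounds.
\end{theorem}

The algorithm uses the parameters
\[
q=\Lambda^{-8},\qquad s=3\Lambda^{11},\qquad S=\Lambda s^2,\qquad \tau=32KS^2 .
\]
It maintains the set $H$ of uncolored arcs of $\hat D$, and it runs in $K$ phases. Let $H_j$ be the value of $H$ at the start of phase $j$. In phase $j$, each vertex gives color $j$ to one of its out-arcs, and it is \emph{covered} once it has done so. The following terms refer to a single phase $j$.
\begin{itemize}
\item A vertex is \emph{confined} if it can reach fewer than $s$ vertices of $V$ in $H_j$, counting itself.
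\item A vertex is \emph{eligible} if it is confined or has been sampled as a \emph{seed} of this phase.
\item An arc of $H$ with an uncovered tail is a \emph{candidate} if its head is a covered vertex of $V$, or if it is a stub and its tail is eligible.
\end{itemize}

\begin{algorithm}[H]
\caption{\textsc{Grow\_Branchings}$(D,K)$}\label{alg:grow}
\begin{algorithmic}[1]\small
\State Let $H$ be the set of all arcs of $\hat D$.
\For{phase $j=1,\dots,K$}
\State Set $\ell\leftarrow K-j$. All vertices are uncovered.
\State Each vertex becomes a seed independently with probability $q$, and determines whether it is confined.
\For{$2s\tau$ steps}
\State Each uncovered vertex, independently with probability $\frac1{2S}$, picks a uniformly random out-arc in $H$. It \emph{proposes} this arc if the arc is a candidate.
\State Run $\test(H',\ell,KS)$, where $H'$ is $H$ without the proposed arcs.
\State Each proposing vertex that accepts gives its arc color $j$, deletes the arc from $H$, and becomes covered.
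\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

To detect confinement, each vertex keeps a list of at most $s$ IDs, starting with its own. It does the following $s$ times: it merges the lists of its out-neighbors in $H_j$ into its own list, and it truncates the result to $s$ entries. By induction, after $i$ repetitions the list either has $s$ entries or contains every vertex within distance $i$. So a vertex is confined exactly when its final list has fewer than $s$ entries. This takes $O(s^2)$ rounds, and the whole algorithm takes $\poly(\Lambda)$ rounds.

When a vertex becomes covered, its new arc leads to $r$ or to a vertex covered in an earlier step. Hence the arcs of color $j$, without the stubs, form a branching of depth at most $2s\tau$. A vertex learns its depth from its parent when it becomes covered. It remains to show that w.h.p.\ every phase covers every vertex.

\subsection{Safe Arcs}

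Fix a phase $j$, and put $\ell=K-j$. We assume inductively that
\begin{equation}\label{eq:start}
\text{every vertex has $\ell+1$ out-arcs in $H_j$, and $d_{H_j}(X)\ge\ell+1$ for all nonempty $X\subseteq V$.}
\end{equation}
For $j=1$ this holds by \eqref{eq:cut}.

\begin{lemma}\label{lem:inv}
Throughout the phase, $d_H(X)\ge\ell$ for all nonempty $X\subseteq V$.
\end{lemma}
\begin{proof}
Suppose that a step lowers $d_H(X)$. Then some vertex $v\in X$ has accepted in that step. The new set $H$ contains $H'$, so by (T1) the new value is at least $d_{H'}(X)\ge\lambda_{H'}(v)\ge\ell$.
\end{proof}

In particular, if the phase covers every vertex, then \eqref{eq:start} holds for the next phase.

Call $X$ \emph{tight} if $d_H(X)=\ell$. By Lemma~\ref{lem:inv}, a tight set stays tight for the rest of the phase. Call a candidate $e$ with tail $u$ \emph{safe} if $\lambda_{H-e}(u)\ge\ell$. Equivalently, $e$ leaves no tight set. The next lemma is Lov\'asz's argument \cite{Lov76}. What matters for us is that the safe arc lies inside the given set and is not a stub.

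\begin{lemma}\label{lem:lovasz}
If a tight set $X$ contains an uncovered vertex, then some safe candidate has both ends in $X$.
\end{lemma}
\begin{proof}
Let $Y\subseteq X$ be a minimal tight set containing an uncovered vertex, and let $Y_0$ be the set of its uncovered vertices. These vertices have lost no out-arcs in this phase, so $d_H(Y_0)\ge\ell+1>d_H(Y)$. Hence some arc $e\in H$ goes from a vertex $u\in Y_0$ to a covered vertex $w\in Y$. This arc is a candidate.

Suppose that $e$ leaves a tight set $Z$, so that $u\in Z$ and $w\notin Z$. By submodularity,
\[
d_H(Y\cap Z)+d_H(Y\cup Z)\le2\ell .
\]
Both terms are at least $\ell$, so $Y\cap Z$ is tight. It contains $u$ but not $w$, which contradicts the minimality of $Y$.
\end{proof}

\subsection{Sets with Few Stubs Are Small}

We may imagine that the seeds of all phases are drawn in advance. Call a vertex \emph{fresh} if it is not full in $D$ and is not a seed in any phase. Call the choice of seeds \emph{good} if every out-connected set of $D$ with at least $s$ vertices contains at least $\Lambda^9$ fresh vertices.

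\begin{lemma}\label{lem:good}
The seeds are good w.h.p.
\end{lemma}
\begin{proof}
For a vertex $u$, let $\Phi(u)$ be the set of vertices that can be reached from $u$ by a nonempty path on which every vertex after $u$ is full. Since $D$ is loose, $|\Phi(u)|\le K\Lambda$. Define a digraph $D'$ on $V$ with an arc from $u$ to each non-full out-neighbor of $\{u\}\cup\Phi(u)$. Its outdegrees are at most $K(1+K\Lambda)\le\Lambda^3$.

Put $t=\Lambda^9$. Let $X$ be out-connected in $D$, with source $v$ and $|X|\ge s=3t\Lambda^2$. Let $X'$ consist of $v$ and the non-full vertices of $X$. Then $X'$ is out-connected in $D'$ with source $v$. The sets $\{u\}\cup\Phi(u)$ for $u\in X'$ cover $X$, and each has size at most $\Lambda^2$. So $|X'|\ge3t$. Hence $X'$ has a subset that is out-connected in $D'$ and consists of $v$ and $2t$ other vertices, none of them full.

If $X$ has fewer than $t$ fresh vertices, then at least $t$ of these $2t$ vertices are seeds in some phase. For a fixed subset this has probability at most $4^t(Kq)^t$. By Observation~\ref{obs:count}, the seeds fail to be good with probability at most
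\[
n\,(e\Lambda^3)^{2t+1}(4Kq)^t=en\Lambda^3\,(4e^2K/\Lambda^2)^t\le en\Lambda^3e^{-t}.\qedhere
\]
\end{proof}

Arcs are only ever deleted, so a confined vertex is confined in all later phases. Thus a fresh vertex that is not confined in phase $j$ has not been eligible in any phase so far, and it still has a stub.

Call an arc set \emph{admissible} if it is a subset of $H_j$ that contains all the stubs of $H_j$ at ineligible vertices. The current set $H$ is admissible, and so is $H-e$ for any candidate $e$.

\begin{lemma}\label{lem:small}
Suppose that the seeds are good, and let $A$ be admissible. If $X\subseteq V$ is out-connected in $A$, and fewer than $\Lambda$ vertices of $X$ have a stub in $A$, then $|X|\le S$.
\end{lemma}
\begin{proof}
If the source is confined, then $|X|<s$. Otherwise, let $X_0$ be the set of vertices of $X$ that are not confined. A path of $H_j$ that ends at a non-confined vertex contains no confined vertex, so $X_0$ is out-connected. Every fresh vertex of $X_0$ has a stub in $A$. Since the seeds are good, this forces $|X_0|<s$.

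Each vertex of $X\setminus X_0$ can be reached from a confined out-neighbor of $X_0$. There are at most $Ks$ such out-neighbors, and each reaches fewer than $s$ vertices. So $|X|\le s+Ks^2\le S$.
\end{proof}

We use this lemma twice. It bounds the paths that certify a safe arc, and it bounds the tight sets that block an unsafe one.

\begin{lemma}\label{lem:safe}
Suppose that the seeds are good. If $e$ is a safe candidate at the start of a step, then its tail becomes covered in that step with probability at least $1/(8KS)$.
\end{lemma}
\begin{proof}
Let $u$ be the tail of $e$. Choose $\ell$ arc-disjoint paths from $u$ to $r$ in $H-e$ with minimum total length. Let $Q\subseteq V$ consist of $u$ and the other vertices of $V$ on these paths. If $\ell=0$, then $Q=\{u\}$.

Suppose that $\ell\ge1$ and that $w\in Q$ has a stub in $H-e$. We claim that $w$ is the last vertex before $r$ on one of the paths. If not, the stub is unused, and we could shorten a path through $w$ by taking it. So at most $\ell<\Lambda$ vertices of $Q$ have a stub in $H-e$. The set $Q$ is out-connected in $H-e$, so Lemma~\ref{lem:small} gives $|Q|\le S$. In particular, the paths have at most $KS$ arcs in total.

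Vertex $u$ proposes $e$ with probability at least $1/(2KS)$. Independently, with probability at least $1/2$, no other vertex of $Q$ proposes an arc. If both events occur, the paths lie in $H'$, and by (T2) vertex $u$ accepts with probability at least $1/2$.
\end{proof}

\begin{lemma}\label{lem:wait}
Suppose that the seeds are good, and that at some point an uncovered vertex $u$ has a candidate out-arc. If at least $\tau$ steps of the phase remain, then $u$ is covered within the next $\tau$ steps with probability at least $1-e^{-S}$.
\end{lemma}
\begin{proof}
The arc remains a candidate until $u$ is covered. As long as $u$ lies in no tight set, the arc is safe.

At the first moment, if any, at which $u$ lies in a tight set, fix a minimal tight set $X$ containing $u$. Let $X_1$ be the set of vertices reachable from $u$ inside $X$ in $H$. Every arc of $H$ leaving $X_1$ also leaves $X$, so $X_1$ is tight, and minimality gives $X_1=X$. Thus $X$ is out-connected in $H$. It has at most $\ell$ stubs, so $|X|\le S$ by Lemma~\ref{lem:small}. The set $X$ stays tight. By Lemma~\ref{lem:lovasz}, it contains the tail of a safe candidate for as long as $u$ is uncovered.

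By Lemma~\ref{lem:safe}, each step taken while $u$ is uncovered therefore covers $u$ or a new vertex of $X$ with probability at least $1/(8KS)$. After at most $S$ such successes, $u$ is covered. Since $\tau/(8KS)=4S$, Observation~\ref{obs:chernoff} completes the proof.
\end{proof}

Finally, we check that trees start close to every vertex.

\begin{lemma}\label{lem:near}
W.h.p., every vertex has a directed path in $H_j$, with at most $2s$ vertices, to an eligible vertex that has a stub in $H_j$.
\end{lemma}
\begin{proof}
First let $v$ be confined, and let $X\subseteq V$ be the set of vertices that it reaches in $H_j$. All vertices of $X$ are confined, and $|X|<s$. The only arcs leaving $X$ are stubs, and there is at least one by \eqref{eq:start}. So $v$ has a suitable path with fewer than $s$ vertices.

Now suppose that $v$ is not confined. Let $X$ consist of the first $s$ vertices found by a breadth-first search from $v$ in $H_j$. If $X$ contains a confined vertex, we are done by the first case. Otherwise, if the seeds are good, at least $\Lambda^9$ vertices of $X$ have a stub in $H_j$.

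The sets $H_j$ and $X$ are independent of the seeds of phase $j$. So the probability that $X$ has at least $\Lambda^9$ vertices with stubs, and that none of them is a seed of phase $j$, is at most $(1-q)^{\Lambda^9}\le e^{-\Lambda}$. The claim follows from Lemma~\ref{lem:good} and a union bound over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grow}]
By a union bound over all phases and vertices, w.h.p.\ the seeds are good and the following holds in every phase that satisfies \eqref{eq:start}. The paths of Lemma~\ref{lem:near} exist, and each vertex is covered within $\tau$ steps of first having a candidate, provided that this many steps remain.

Consider such a path $v_t,\dots,v_2,v_1$, where $t\le2s$ and $v_1$ is eligible and has a stub. Vertex $v_1$ has a candidate from the start, so it is covered by step $\tau$. Once $v_i$ is covered, either $v_{i+1}$ is already covered or its arc to $v_i$ is a candidate. By induction, $v_i$ is covered by step $i\tau$. So the phase covers every vertex, and \eqref{eq:start} holds for the next phase. After $K$ phases, all $K$ out-arcs of every vertex in $\hat D$ are colored.
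\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:branch}]
For Theorem~\ref{thm:main}, apply Theorem~\ref{thm:loose} and then Theorem~\ref{thm:grow}. In Theorem~\ref{thm:branch} the given orientation has no full vertices, so it is loose and Theorem~\ref{thm:grow} applies directly.
\end{proof}

For large arboricity, we first split the graph by random sampling, as in Karger's work on matroids \cite{Kar98}.

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Let $a_0=C\ln n/\eps^2$. If $a\le a_0$, apply Theorem~\ref{thm:main} with $K=a+1\le\lceil(1+\eps)a\rceil$.

Otherwise put $t=\lfloor a/a_0\rfloor$, so that $a_0\le a/t\le2a_0$. Assign each edge independently and uniformly to one of $t$ parts. A set of $i\ge2$ vertices induces at most $a(i-1)$ edges of $G$. By Chernoff's bound, it induces more than $(1+\eps/2)(a/t)(i-1)$ edges of a given part with probability at most
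\[
\exp\bigl(-\eps^2a_0(i-1)/12\bigr)=n^{-C(i-1)/12}.
\]
There are at most $n^i$ such sets, and $t\le\poly(n)$. So w.h.p.\ every part has arboricity at most $a'=\lceil(1+\eps/2)a/t\rceil$.

The parts use disjoint links. We apply Theorem~\ref{thm:main} to all of them at once, with $K=a'+1=O(\log n/\eps^2)$. The total number of forests is at most $(1+\eps/2)a+2t\le(1+\eps)a$.
\end{proof}

We record two consequences. The first should be compared with the simple graphs of \cite{AMR92}, which need $2a$ star-forests.

\begin{corollary}
The following hold w.h.p.
\begin{itemize}
\item $G$ can be partitioned into $2\max\{a,a^*+1\}\le2a+2$ star-forests in $\poly(a,\log n)$ \congest rounds.
\item Given $a$, a PRAM can compute a $\lceil(1+\eps)a\rceil$-FD with depth $\poly(\log n,1/\eps)$ and work $m\cdot\poly(\log n,1/\eps)$.
\end{itemize}
\end{corollary}
\begin{proof}
For the first claim, split each rooted forest in two according to the parity of the depth. For the second, simulate the algorithm of Theorem~\ref{thm:eps}, ignoring the isolated vertices of each part. In each round, a vertex performs $\poly(\Lambda)$ operations per incident edge, together with sorting and summation over its incident edges. A round therefore has depth $\poly(\Lambda)$ and work $\poly(\Lambda)$ per edge.
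\end{proof}

\section{Lower Bound on Round Complexity}\label{sec:lower}

We show that the $+1$ is needed for every $K\ge2$, even when messages are unbounded and an optimal orientation is given. The graph is a directed version of the one used in \cite[Section~6]{HSV21}.

\begin{proposition}
For every $K\ge2$ and all large even $n>2K$, there is an oriented $n$-vertex multigraph with $a=a^*=\Delta^+=K$ on which any \local algorithm that finds a $K$-FD with probability at least $0.9$ needs at least $n/4$ rounds.
\end{proposition}
\begin{proof}
Take a directed cycle of length $n$. Replace two antipodal arcs by \emph{thin} bundles of $\lfloor K/2\rfloor$ parallel arcs, and replace every other arc by a bundle of $K$ parallel arcs. Giving the thin bundles disjoint sets of colors yields a $K$-FD, so $a=\Delta^+=K$. There are at least $K(n-2)>(K-1)n$ edges, so $a^*=K$.

In any $K$-FD, parallel edges have distinct colors, so each bundle of size $K$ uses every color. Hence the color sets of the two thin bundles must have size $\lfloor K/2\rfloor$ and be disjoint. Call such a pair of sets \emph{compatible}.

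Assign independent uniform IDs from $\{1,\dots,n^3\}$. They are distinct with probability $1-O(1/n)$. After fewer than $n/4$ rounds, the tails of the thin bundles have seen disjoint and isomorphic neighborhoods. So the two color sets that they output are independent and identically distributed.

Four subsets of $\{1,\dots,K\}$ of size $\lfloor K/2\rfloor$ cannot be pairwise disjoint. Among four independent samples from this distribution, at most five of the six pairs are therefore compatible. So two samples are compatible with probability at most $5/6$. The algorithm thus succeeds with probability at most $5/6+O(1/n)<0.9$.
\end{proof}

\end{document}
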